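# Top-down Search Is Optimal in Randomly Labelled Trees: A Proof of Pemantle's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the search for a good path in a tree with independent, identically distributed labels, any of which can be inspected at unit cost. Pemantle (2009) conjectured that the average search time cannot be reduced by jumping to a vertex whose parent has not been inspected. We prove this conjecture. More generally, we show that a top-down index rule is exactly optimal among all searches, for every finite forest, every label distribution and a broad class of rewards. On the infinite regular tree, it follows that the greedy search studied by Aldous minimizes the expected time to reach any given level. We also determine the asymptotic cost of finding a path of prescribed slope. For fair binary labels, the cost per level of a path with at most a fraction $\varepsilon$ of zeros is asymptotic to $1/(8\varepsilon)$.

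## 1 Introduction

The probabilistic analysis of tree search goes back to Karp and Pearl (1983), who asked how many labels of a randomly labelled binary tree must be inspected to find a nearly optimal path. The model has been used to study backtracking (McDiarmid and Provan, 1991), greedy and Metropolis-type optimization (Aldous, 1992, 1998), and algorithmic thresholds in spin glasses (Addario-Berry and Maillard, 2020; Legrand and Maillard, 2024). It is also closely tied to branching random walks with killing or selection (Bérard and Gouéré, 2010; Gantert, Hu and Shi, 2011).

The standard algorithms work from the root downward. A general algorithm may instead *jump*: it can inspect a deep part of the tree and decide afterwards whether to pay for the path leading there. Pemantle (2009, Conjecture 2) conjectured that, with Bernoulli labels, no algorithm finds a path of length $n$ with at least $(1-\varepsilon)n$ ones in less average time than the best algorithm that does not jump. He points to Conjecture 5.1 of Aldous (1992) as a similar statement.

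Lacking a proof, Pemantle bounded jumping algorithms by a separate counting argument. It gives the order $n/\varepsilon$ for fair labels, and a lower bound in terms of survival probabilities for labels of mean below $1/2$. To our knowledge the conjecture has remained open. The obstacle is that a deep label affects which of its ancestors should be inspected, so the index theory for branching bandits (Weiss, 1988) does not apply directly. We make three contributions.

First, we prove the conjecture for every $n$ and every threshold. It follows from a non-asymptotic theorem in which the forest and the label distribution are arbitrary, and the optimal search is given explicitly.

Second, we consider the problem of Aldous (1992), where the goal is to find a vertex of large path sum at any depth. We show that greedy search minimizes the expected search time among all algorithms, including those that jump. We know Aldous's Conjecture 5.1 only through Pemantle's reference, and make no claim about its exact wording.

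Third, we obtain the exact linear growth rate of the search cost for every bounded label distribution and every slope below the maximal one. For fair binary labels we evaluate its leading term.

The plan of the proof resembles that of Chen and Li (2019), who showed that a myopic rule is uniformly optimal for change detection in parallel data streams. They compare switching to their rule now with switching one step later, through a monotone coupling on a partially ordered space. We make a similar comparison with an order on the labels along a path, and with a coupling that exchanges the labels of a vertex and its root. Our other ingredient is classical: indices (Gittins, 1979; Weitzman, 1979), capped values (Weber, 1992; Kleinberg, Waggoner and Weyl, 2016), and the reduction of several projects to one project with a retirement option (Whittle, 1980; Brown and Smith, 2013). These tools already give the best search that does not jump. What is new is the comparison with searches that do.

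We note that a query here returns one label. In the model of Addario-Berry and Maillard (2020) a query returns a whole path sum, so jumping can save queries there, and our results do not apply.

## 2 Search in a Randomly Labelled Forest

### 2.1 Model

Let $F$ be a finite rooted forest. Its vertices carry i.i.d. real labels $X_v$ with a known distribution, and $X,X'$ denote independent copies of a label. Let $X_{[v]}$ be the vector of labels on the path from the root to $v$, with the root first. Vertex $v$ has reward $g_v(X_{[v]})$, where $g_v$ is a known Borel function with values in $[0,1]$. We call $I=(F,g)$ an *instance*.

For $x,y\in\mathbb R^k$, write $x\preccurlyeq y$ if $y$ is obtained from $x$ by finitely many moves of two kinds: increasing a coordinate, or exchanging coordinates $x_i<x_j$ with $i<j$. The second move takes the larger label closer to the root. We assume the following throughout.

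**A1.** For every $v$, $g_v(x)\le g_v(y)$ whenever $x\preccurlyeq y$.

In the examples below, $b\ge2$ and the root of the $b$-ary tree is unlabelled, so deleting it leaves a forest. We write $|v|$ for the depth of $v$ and $S(v)$ for the sum of the labels on the path to $v$, with $S=0$ at the root.

**Example 1 (Fixed depth).** Take the $b$-ary tree of depth $n$. Vertex $v$ has reward one if $|v|=n$ and $S(v)\ge an$, and zero otherwise. Pemantle's problem has $b=2$ and Bernoulli labels.

**Example 2 (Fixed level).** Take the infinite $b$-ary tree and $m>0$, and give reward one to every vertex with $S(v)\ge m$. This is Aldous's problem. Its finite truncations satisfy A1.

**Example 3 (Decreasing variance).** Let the labels be standard normal, and give each leaf a nondecreasing function of $\sum_i\sigma_ix_i$, where $\sigma_1\ge\sigma_2\ge\cdots\ge0$. This is the continuous random energy model with concave covariance, observed through its increments.

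### 2.2 Search Procedures

A *search* queries vertices one at a time, each at most once, and observes their labels. Its choices, including when to stop, may depend on past observations and on independent randomness.

A vertex is *found* once it and all its ancestors have been queried. It is *exposed* if it is unqueried and all its ancestors have been queried. A search is *top-down* if it queries only exposed vertices. These are the algorithms that, in Pemantle's terminology, do not jump.

After $X_v=x$ is observed, what remains is an instance $I^{v,x}$ on $F\setminus\{v\}$, defined as follows.

- The children of $v$ are attached to the parent of $v$, or become roots if $v$ is a root. The value $x$ is substituted for $X_v$ in the rewards of all descendants of $v$.
- If $v$ has a parent $p$, then $v$ is found exactly when $p$ is. We replace $g_p$ by $\max\{g_p,\,g_v(\cdot,x)\}$ and set $\rho^{v,x}=0$.
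- If $v$ is a root, its reward $\rho^{v,x}=g_v(x)$ is available at once.

Substitution and maxima preserve A1, so $I^{v,x}$ satisfies A1.

### 2.3 Payoff and Optimality Criteria

Fix a discount factor $\beta\in(0,1]$, a cost $c\ge0$ per query, and a reserve reward $r\in[0,1]$. Suppose a search stops after $T$ queries, and let $R$ be the largest reward found, or zero if there is none. Its payoff is
$$\mathbb E\Big[\beta^T(r\vee R)-c\sum_{k=0}^{T-1}\beta^k\Big].$$
Let $V(I,r)$ be the largest payoff over all searches. Backward induction gives $V(\emptyset,r)=r$ and
$$V(I,r)=\max\Big\{r,\ \max_{v\in F}Q_v(I,r)\Big\},\qquad Q_v(I,r)=-c+\beta\,\mathbb E\,V(I^{v,X},r\vee\rho^{v,X}).\tag{1}$$

**Definition 1 (Uniform optimality).** A rule for choosing queries is uniformly optimal if, for every $r\in[0,1]$, it can be stopped so that its payoff is $V(I,r)$.

## 3 Proposed Method

### 3.1 Calculation of Indices

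We associate with each instance $I$ a random variable $Z_I\in[0,1]$, by induction on its size. Set $Z_\emptyset=0$. If $I$ has several trees, $Z_I$ is the maximum of independent copies of the variables associated with them.

For a single tree $\mathcal T$ with root $u$, first draw $X$ and then, given $X$, draw $Z_{\mathcal T^{u,X}}$. Define
$$Y=g_u(X)\vee Z_{\mathcal T^{u,X}},\qquad q(r)=-c+\beta\,\mathbb E(r\vee Y),\qquad \gamma=\min\{r\in[0,1]:q(r)\le r\}.$$
We call $\gamma$ the *index* of $u$. Finally, using an independent coin, let $Z_{\mathcal T}=\gamma\wedge Y$ with probability $\beta$, and $Z_{\mathcal T}=\gamma$ otherwise.

**Lemma 1.** *We have $Z_{\mathcal T}\le\gamma$ and $\mathbb E(r\vee Z_{\mathcal T})=r\vee q(r)$ for all $r\in[0,1]$. If $\gamma>0$, then $q(r)\ge r$ on $[0,\gamma]$.*

### 3.2 Proposed Search Procedure

**Algorithm 1 (Index search).** The input is an instance $I$ and a reserve reward $r$.

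1. Stop if $I$ is empty or no root has index larger than $r$.
2. Otherwise query a root $u$ of largest index, and observe its label $x$.
3. Replace $(I,r)$ by $(I^{u,x},r\vee g_u(x))$ and return to Step 1.

This search is top-down, and $r$ affects only when it stops. In Example 1 with Bernoulli labels, an index depends only on the depth and on the number of ones above the vertex. There are $O(n^2)$ indices, and each variable $Z$ takes values among these indices and zero. The whole table can therefore be computed with polynomially many arithmetic operations.

For Example 2 we use a simpler rule.

**Algorithm 2 (Greedy search).** At each step, query an exposed vertex whose parent has the largest value of $S$, breaking ties in any fixed way.

## 4 Theoretical Results

### 4.1 Optimality Results

**Theorem 1.** *Under A1, Algorithm 1 attains $V(I,r)$ for all $\beta$, $c$ and $r$. In particular, its rule for choosing queries is uniformly optimal among all searches.*

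A path of the required kind may fail to exist, so the average time in Pemantle's conjecture can be read in more than one way. The next theorem covers the natural readings. A search *succeeds* if it finds a vertex of reward one, and it is *complete* if it succeeds almost surely on the event $H$ that such a vertex exists.

**Theorem 2 (Pemantle's conjecture).** *Suppose that A1 holds, the labels take finitely many values, and the rewards take values in $\{0,1\}$.*

1. *For every search there is a top-down search, possibly randomized, with no smaller success probability and no larger expected number of queries. In particular, a top-down search minimizes the expected number of queries among complete searches.*
2. *If $\mathbb P(H)>0$, a top-down search minimizes, among complete searches, the conditional expected time to success given $H$.*

In Example 2, let $T_m$ be the number of queries a search makes until it finds a vertex with $S\ge m$, with $T_m=\infty$ if it never does. Let $T^G_m$ be this time for Algorithm 2.

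**Theorem 3.** *For every label distribution, every $m>0$ and every search,*
$$\mathbb E\beta^{T_m}\le\mathbb E\beta^{T_m^G}\quad\text{for all }\beta\in(0,1),\qquad\text{and}\qquad \mathbb ET_m^G\le\mathbb ET_m.$$

These results do not follow by comparing one label at a time. A good label is more useful at the root, since more paths share it, but a bad label is more harmful there for the same reason. The proof shows that the gains outweigh the losses, because a search continues after its first query only when that label is good enough.

The next two examples mark the limits of Theorem 1. Both use labels that are uniform on $(0,1)$.

**Example 4 (The exchange condition in A1 is needed).** Take a path $u\to v$ with $g_u=0$ and $g_v=\mathbf 1(X_v>1/2)$. Let $\beta=1$, $r=0$ and $c=1/8$. The best top-down payoff is $1/4$. Querying $v$ first, and $u$ only if $X_v>1/2$, gives $5/16$.

**Example 5 (A jump can help under a hard deadline).** Take two paths $u\to v\to w$ and $y\to z$, with
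$$g_u=\mathbf 1(X_u>\tfrac78),\qquad g_w=\mathbf 1(X_u\vee X_v\vee X_w>\tfrac78),\qquad g_z=\mathbf 1(X_y\wedge X_z>\tfrac12),$$
and $g_v=g_y=0$. Assumption A1 holds. Allow at most three queries.

A top-down search that starts at $y$ cannot find $w$. One that starts at $u$ gives up either $w$ or $z$ with its second query. Its failure probability is thus at least $\frac78\min\{\frac34,\frac{49}{64}\}=\frac78\cdot\frac34$.

Now query $v$ first. If $X_v>7/8$, query $u$ and $w$. Otherwise query $y$, followed by $z$ if $X_y>1/2$ and by $u$ if not. The failure probability is $\frac78\cdot\frac{11}{16}$, which is smaller.

### 4.2 Asymptotic Theory

We now let $n\to\infty$ in Example 1, assuming bounded labels. Let $a^*$ be the almost sure limit of $n^{-1}\max_{|v|=n}S(v)$ on the infinite tree (Kingman, 1975). For $\lambda\in\mathbb R$, define
$$\Xi_\lambda=\sup_{(v_j)}\ \inf_{j\ge0}\{S(v_j)-\lambda j\},\qquad s(\lambda)=\mathbb E(X-\lambda+\Xi_\lambda)^+.$$
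The supremum is over infinite rays from the root, and $X$ is independent of $\Xi_\lambda$. The quantity $s(\lambda)$ is Aldous's (1992) formula for the speed of greedy search with labels $X-\lambda$.

**Theorem 4.** *Let the labels be bounded and let $a<a^*$. Then*
$$C(a)=\sup_{\lambda<a}\frac{a-\lambda}{s(\lambda)}$$
*is finite, and the following hold in Example 1 for every $\delta>0$, as $n\to\infty$.*

1. *The probability of success within $(C(a)-\delta)n$ queries tends to zero, uniformly over all searches.*
2. *Some top-down search succeeds within $(C(a)+\delta)n$ queries with probability tending to one.*

**Theorem 5.** *For $b=2$ and Bernoulli$(1/2)$ labels, $C(1-\varepsilon)\sim1/(8\varepsilon)$ as $\varepsilon\downarrow0$.*

**Remark.** Theorem 3.3 of Pemantle (2009) states a lower bound $\kappa n/\varepsilon$ for every $\kappa<1/2$. That range is incompatible with Theorem 5, and we believe it should read $\kappa<1/8$. The order $n/\varepsilon$ is unaffected. As a check, the argument he outlines under his conjecture requires about $n/2$ vertices that begin a run of $1/(2\varepsilon)$ ones. A fresh vertex begins such a run with probability about $4\varepsilon$, which again gives $n/(8\varepsilon)$.

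## 5 Additional Theoretical Results

Theorem 1 is a consequence of the following more precise statement.

**Theorem 6.** *Under A1, the following hold for all $r\in[0,1]$.*

1. *If $I$ is a single tree with root $u$, then $Q_v(I,r)\le Q_u(I,r)$ for every vertex $v$.*
2. *$V(I,r)=\mathbb E(r\vee Z_I)$.*
3. *The first decision of Algorithm 1 attains the maximum in (1).*

The class of instances is closed under arbitrary queries. Algorithm 1 is therefore also the optimal way to continue a search that has already jumped.

To illustrate part 2, take Example 1 with $b=n=2$, $a=1$, fair binary labels, $\beta=1$ and $0<c<3/14$. A leaf below a one has index $1-2c$, and a vertex of depth one has index $1-14c/3$. Hence
$$V(I,0)=\frac{39}{64}\Big(1-\frac{14c}3\Big)=\frac{39}{64}-\frac{91}{32}\,c.$$
This agrees with a direct calculation for depth-first search, which succeeds with probability $39/64$ and makes $91/32$ queries on average.

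## 6 Discussions

We have shown that jumping cannot improve the expected or discounted performance of a search in a randomly labelled forest. Two questions remain.

First, the optimality in Chen and Li (2019) is uniform over time, whereas ours is uniform over reserve rewards. Example 5 shows that uniformity over time fails under A1 alone. Theorem 4 recovers it to first order in Example 1, but we do not know whether a jump can help there under an exact finite deadline.

Second, we require every label on the reported path to be inspected. If a path may be reported without full inspection, the structure behind (1) changes, and the optimal search is not determined by our results.

# Supplement: Proofs

## A Proof Sketch

Theorem 6 is proved by induction on the number of vertices, in three steps.

1. The induction hypothesis shows that, in a single tree, a jump is best followed either by stopping or by querying the root.
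2. A monotone coupling shows that it is at least as good to make these two queries in the opposite order.
3. In a forest, the other trees act as an independent random reserve reward. This reduces the general case to a single tree.

All functions below are built from the $g_v$ by integration, maxima and threshold crossings, so they are Borel in the observed labels.

## B Proof of Theorems 1 and 6

We use the following lemma, which is proved in Section E.

**Lemma B.1.** *Let $\mathcal T$ be a tree with root $u$, let $v\ne u$, and fix $r$. Let $h(x,y)$ be the optimal continuation value after observing $X_v=x$ and $X_u=y$, starting from reserve reward $r$. Then $h$ does not depend on the order of the two queries and is nondecreasing in $x$. Moreover,*
$$h(y,x)\ge h(x,y)\quad\text{whenever }x\ge y.\tag{2}$$

*Proof of Theorem 6.* The empty instance is trivial. Assume the theorem for instances with fewer than $n$ vertices. In Steps 1 and 2, let $\mathcal T$ be a tree with root $u$ and at most $n$ vertices.

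**Step 1: continuing after the first query.** By part 2 of the induction hypothesis,
$$Q_u(\mathcal T,r)=-c+\beta\,\mathbb E\big(r\vee g_u(X)\vee Z_{\mathcal T^{u,X}}\big)=q(r).\tag{3}$$
For $v\ne u$, the instance $\mathcal T^{v,x}$ is a smaller tree with root $u$. Part 1 of the hypothesis gives
$$V(\mathcal T^{v,x},r)=r\vee k(x),\qquad k(x)=-c+\beta\,\mathbb Eh(x,X').$$
Let $E=\{x:k(x)>r\}$. Since $k$ is nondecreasing, every point of $E$ exceeds every point outside $E$. We have
$$Q_v(\mathcal T,r)=-c+\beta\,\mathbb E\Big[r\mathbf 1(X\notin E)+\{-c+\beta h(X,X')\}\mathbf 1(X\in E)\Big].\tag{4}$$

**Step 2: comparing the two orders.** Consider the search that queries $u$ first and stops if its label is outside $E$. Otherwise it queries $v$ and then continues optimally. Couple it with the search in Step 1 by giving both the same first answer $X$ and the same second answer $X'$. This yields
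$$Q_u(\mathcal T,r)\ge-c+\beta\,\mathbb E\Big[r\mathbf 1(X\notin E)+\{-c+\beta h(X',X)\}\mathbf 1(X\in E)\Big].\tag{5}$$
Subtracting (4) from (5),
$$Q_u(\mathcal T,r)-Q_v(\mathcal T,r)\ge\beta^2\,\mathbb E\big[\{h(X',X)-h(X,X')\}\mathbf 1(X\in E)\big].$$
The event $\{X\in E,\,X'\in E\}$ contributes zero, because $(X,X')$ is exchangeable. On $\{X\in E,\,X'\notin E\}$ we have $X>X'$, so the integrand is nonnegative by (2). This proves part 1. Together with (3) and Lemma 1, it gives
$$Q_v(\mathcal T,r)\le q(r)\le\mathbb E(r\vee Z_{\mathcal T})\quad\text{for all }v\in\mathcal T,\ r\in[0,1].\tag{6}$$

**Step 3: passing to a forest.** Let $I$ have $n$ vertices, and let $v$ lie in its tree $\mathcal T$. Let $I'$ consist of the other trees, and let $Z'$ be an independent copy of $Z_{I'}$. Apply the induction hypothesis to both $I^{v,x}$ and $\mathcal T^{v,x}$. For every $r'\in[0,1]$,
$$V(I^{v,x},r')=\mathbb E(r'\vee Z_{\mathcal T^{v,x}}\vee Z')=\mathbb EV(\mathcal T^{v,x},r'\vee Z').$$
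Substituting in (1) and using (6),
$$Q_v(I,r)=\mathbb EQ_v(\mathcal T,r\vee Z')\le\mathbb E(r\vee Z'\vee Z_{\mathcal T})=\mathbb E(r\vee Z_I).\tag{7}$$
Hence $V(I,r)\le\mathbb E(r\vee Z_I)$.

If no index exceeds $r$, then $Z_I\le r$, and stopping attains this bound. Otherwise, let $u$ be a root of largest index $\gamma>r$. Then $r\vee Z'\le\gamma$. By (3) and Lemma 1, $Q_u(\mathcal T,t)=\mathbb E(t\vee Z_{\mathcal T})$ for all $t\in[0,\gamma]$. So (7) is an equality for $v=u$. This proves parts 2 and 3. ∎

*Proof of Theorem 1.* By part 3 of Theorem 6, every decision of Algorithm 1 attains the maximum in (1) for the current instance. The algorithm stops within $|F|$ steps, so its payoff is $V(I,r)$. ∎

## C Proof of Theorems 2 and 3

*Proof of Theorem 2.* There are finitely many deterministic top-down searches. The pairs consisting of the expected number of queries and the success probability of randomized top-down searches therefore form a polytope $\mathcal P$, which contains $(0,0)$. The set
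$$\{(t,\pi):t\ge t_0\text{ and }\pi\le\pi_0\text{ for some }(t_0,\pi_0)\in\mathcal P\}$$
is closed and convex. If the pair $(t,\pi)$ of some search lay outside it, there would be $c,\eta\ge0$ with
$$\eta\pi-ct>\max_{(t_0,\pi_0)\in\mathcal P}(\eta\pi_0-ct_0)\ge0.$$
Then $\eta>0$, and this contradicts Theorem 1 with $\beta=1$, $r=0$ and cost $c/\eta$. This proves part 1, since a search is complete exactly when its success probability is $\mathbb P(H)$.

For part 2, take $c=r=0$. By Theorem 1 and finiteness, a single deterministic top-down search is optimal along a sequence $\beta_j\uparrow1$. Let $T^*$ be its time to success, infinite if it fails, and let $T$ be the time to success of any complete search. Then $\mathbb E\beta_j^{T^*}\ge\mathbb E\beta_j^T$.

Letting $j\to\infty$ shows that the top-down search is complete. Consequently,
$$\mathbb E\Big[\frac{1-\beta_j^{T^*}}{1-\beta_j};H\Big]\le\mathbb E\Big[\frac{1-\beta_j^{T}}{1-\beta_j};H\Big],$$
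and the limit is $\mathbb E[T^*;H]\le\mathbb E[T;H]$. ∎

*Proof of Theorem 3.* Fix $\beta<1$ and $c=0$. Let $\mathcal T_n(x)$ be the $b$-ary tree with $n$ labelled levels, including its root, in which a vertex has reward one if $x$ plus its path sum is at least $m$. Write $Z_n(x)=Z_{\mathcal T_n(x)}$.

By Theorem 6, $\mathbb E(r\vee Z_n(x))=V(\mathcal T_n(x),r)$. This is nondecreasing in $n$ and in $x$, so it converges to a function $w(x,r)$ that is nondecreasing in $x$. A distribution on $[0,1]$ is determined by the function $r\mapsto\mathbb E(r\vee Z)$. Thus $Z_n(x)$ converges in law to a variable $Z(x)$ with $w(x,r)=\mathbb E(r\vee Z(x))$.

Passing to the limit in Lemma 1 gives $w(x,r)=r\vee q(x,r)$, where
$$q(x,r)=\beta\,\mathbb E\max\{r,\ \mathbf 1(x+X\ge m),\ Z^1(x+X),\dots,Z^b(x+X)\}.$$
Here superscripts denote copies that are independent given $X$.

Let $\gamma(x)=\min\{r\in[0,1]:w(x,r)=r\}$. Then $\gamma$ is nondecreasing and $Z(x)\le\gamma(x)$ almost surely. Also $w(x,r)=q(x,r)$ for $r\le\gamma(x)$. For $r<\gamma(x)$ this holds because $w(x,r)>r$. At the endpoint it follows by continuity, or from $q(x,0)\ge0$ if $\gamma(x)=0$.

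The state of a top-down search is the sorted vector $\mathbf x=(x_1\ge\dots\ge x_k)$ that lists, for each exposed vertex, the value of $S$ at its parent. Set $W(\mathbf x)=\mathbb E\max_iZ^i(x_i)$, with independent variables. Since $Z'=\max_{i\ge2}Z^i(x_i)\le\gamma(x_1)$,
$$W(\mathbf x)=\mathbb Eq(x_1,Z')=\beta\,\mathbb E\big[\mathbf 1(x_1+X\ge m)+\mathbf 1(x_1+X<m)W(\mathbf x')\big],$$
where $\mathbf x'$ replaces $x_1$ by $b$ copies of $x_1+X$. This is one step of Algorithm 2. Iterating, and using $\beta<1$, gives $W(\mathbf 0)=\mathbb E\beta^{T_m^G}$ for the initial state $\mathbf 0$ of $b$ zeros.

Now take any search. A vertex found within $n$ queries has depth at most $n$. Simulate the first $n$ queries on the tree truncated at depth $n$, answering deeper queries with private randomness at no cost. Theorem 6 gives
$$\mathbb E[\beta^{T_m};T_m\le n]\le\mathbb E\max_{i\le b}Z_n^i(0).$$
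The right side tends to $W(\mathbf 0)$, which proves the first inequality. The second follows by monotone convergence, since $(1-\beta^t)/(1-\beta)\uparrow t$ as $\beta\uparrow1$ for $t\in\{0,1,\dots,\infty\}$. ∎

## D Proof of Theorems 4 and 5

We use two lemmas, both proved in Section E. The second is a form of the theorem of Aldous (1992), and we prove it for completeness.

**Lemma D.1.** *The function $s$ is nonincreasing, and $s(\lambda)>0$ for $\lambda<a^*$.*

**Lemma D.2.** *Let $\lambda<a^*$, and let $v_1,v_2,\dots$ be the queries of Algorithm 2 run with labels $X-\lambda$. Write $S_\lambda(v)=S(v)-\lambda|v|$. Then $S_\lambda(v_t)/t$ and $\max_{k\le t}S_\lambda(v_k)/t$ both converge to $s(\lambda)$ in probability.*

*Proof of Theorem 4.* If $\lambda$ is below all possible labels, then $s(\lambda)=\mathbb EX-\lambda$. So $(a-\lambda)/s(\lambda)\to1$ as $\lambda\to-\infty$. Also $s(\lambda)\ge s(a)>0$ for $\lambda\le a$. Hence $C=C(a)$ satisfies $1\le C<\infty$.

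*Part 1.* Choose $\lambda<a$ with $(a-\lambda)/s(\lambda)\ge C-\delta/2$. A successful search has found a vertex with $S_\lambda\ge m=(a-\lambda)n$. Let $T$ be its time to success, and apply Theorem 3 to the labels $X-\lambda$ with $\beta=e^{-y/n}$, where $y>0$. This gives
$$\mathbb P\{T\le(C-\delta)n\}\le e^{y(C-\delta)}\,\mathbb Ee^{-yT_m^G/n}.$$
By Lemma D.2, $T_m^G/n\to(a-\lambda)/s(\lambda)$ in probability. The right side does not depend on the search, and its limit is at most $e^{-y\delta/2}$. Now let $y\to\infty$.

*Part 2.* A *block* with parameters $\lambda\le a$ and $t\ge1$ runs Algorithm 2 with labels $X-\lambda$ for $t$ queries below the current vertex. It then moves to the last vertex queried, whose descendants are all unqueried. Its rate vector is
$$(d,y)=\big(\mathbb E|v_t|/t,\ \mathbb ES(v_t)/t\big).$$
Let $\mathcal K$ be the convex hull of these vectors. Taking $t=1$ shows that $(1,\mathbb EX)\in\mathcal K$. By Lemma D.2 and bounded convergence,
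$$\sup_{(d,y)\in\mathcal K}(y-\lambda d)\ge s(\lambda)\quad\text{for all }\lambda\le a.\tag{8}$$

Put $d_0=1/(C+\delta)<1$. We claim that $\mathcal K$ meets the open convex set $\{d>d_0,\ y>ad\}$. Otherwise, separation gives $\alpha,\eta\ge0$, not both zero, such that
$$\alpha(d-d_0)+\eta(y-ad)\le0\quad\text{on }\mathcal K.$$
The point $(1,\mathbb EX)$ rules out $\eta=0$, so we may take $\eta=1$. Then (8) with $\lambda=a-\alpha$ yields $s(\lambda)\le(a-\lambda)d_0$. For $\alpha=0$ this contradicts $s(a)>0$, and for $\alpha>0$ it contradicts the definition of $C$.

Thus a finite convex combination $(d,y)=\sum_i\theta_i(d_i,y_i)$ of rate vectors satisfies $d>d_0$ and $y>ad$. Run blocks one after another, each time choosing type $i$ independently with probability proportional to $\theta_i/t_i$. Their lengths, depth gains and label sums form a bounded i.i.d. sequence.

By the strong law, the resulting path reaches depth $n$ after $(1/d+o(1))n$ queries, and its sum at that depth is $(y/d+o(1))n$. Any queries below depth $n$ can be simulated. This proves part 2. ∎

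*Proof of Theorem 5.* Write $\lambda=1-1/K$ with $K>0$, and multiply the labels $X-\lambda$ by $K$. They become $1$ and $1-K$, with equal probabilities. Let $\Xi=K\Xi_\lambda$ and $\sigma(K)=Ks(\lambda)$. Then $\sigma$ is nonincreasing, and
$$C(1-\varepsilon)=\sup_{0<K<1/\varepsilon}\frac{1-K\varepsilon}{\sigma(K)}.\tag{9}$$
For $K\ge1$ we have $\sigma(K)=\frac12\mathbb E(1+\Xi)^+$, so
$$\tfrac12\mathbb P(\Xi=0)\le\sigma(K)\le\tfrac12\mathbb P(\Xi>-1).$$
We show that $\sigma(K)\sim2/K$.

The vertices joined to the root by ones form a critical Galton–Watson tree with offspring variance $1/2$. Let $G_k$ be its generation sizes. The theorems of Kolmogorov and Yaglom (Athreya and Ney, 1972, Section I.9) give
$$\mathbb P(G_k>0)\sim4/k,\qquad\mathbb P(G_k\ge\eta k)\sim4e^{-4\eta}/k\quad\text{for fixed }\eta>0.$$
A ray whose sums stay above $-1$ begins with more than $K-2$ ones. Hence $\mathbb P(\Xi>-1)\le(4+o(1))/K$.

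For the lower bound, let $k=\lceil K\rceil$. Let $N$ count the zero-labelled children of those vertices of this Galton–Watson tree that have depth at least $k$. The path to any such child has nonnegative partial sums, and the subtrees below these children are independent copies of the whole tree. So $\mathbb P(\Xi=0)$ is at least the survival probability of a Galton–Watson process with offspring $N$.

A finite binary tree with $j$ vertices has $j+1$ outside children. Thus $N$ is at least the total size of $G_k$ independent critical trees, each of infinite mean size. The law of large numbers and the estimate for $G_k$, with $\eta\downarrow0$, give
$$\liminf_{K\to\infty}k\,\mathbb P(N\ge Ak)\ge4\quad\text{for every fixed }A.$$
Fix $x\in(0,4)$, and choose $A$ with $4(1-e^{-Ax})>x$. For large $K$,
$$1-\mathbb E(1-x/k)^N\ge\mathbb P(N\ge Ak)(1-e^{-Ax})>x/k.$$
The survival probability is the largest fixed point of the concave map $z\mapsto1-\mathbb E(1-z)^N$, so it exceeds $x/k$. This proves $\sigma(K)\sim2/K$.

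For any fixed $K_0$, the range $K\le K_0$ contributes at most $1/\sigma(K_0)$ to (9). Therefore
$$C(1-\varepsilon)\sim\sup_K\frac{K(1-K\varepsilon)}2=\frac1{8\varepsilon}.\qquad∎$$

## E Proof of Supporting Lemmas

*Proof of Lemma 1.* The function $r-q(r)$ is continuous and nondecreasing, and it is nonnegative at $r=1$. So $\gamma$ exists, with $q(r)>r$ for $r<\gamma$ and $q(r)\le r$ for $r\ge\gamma$. If $\gamma>0$, then $q(\gamma)=\gamma$.

For $r\ge\gamma$, both sides of the claimed identity equal $r$. For $r<\gamma$, use
$$r\vee(\gamma\wedge Y)=\gamma+(r\vee Y)-(\gamma\vee Y)$$
to obtain $\mathbb E(r\vee Z_{\mathcal T})=\gamma+q(r)-q(\gamma)=q(r)$. ∎

*Proof of Lemma B.1.* In either order, the two queries leave the same unqueried vertices and the same rewards as functions of their labels.

Fix all the other labels. Increasing $x$ increases a coordinate on every path through $v$, so by A1 no reward decreases.

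Next let $x\ge y$, and change $(X_v,X_u)$ from $(x,y)$ to $(y,x)$. On a path through $v$, this exchanges two labels and puts the larger one at the root. On any other path, it increases the root label and changes nothing else. Again no reward decreases.

In both comparisons, run the same continuation search on the same remaining labels. It finds the same vertices at the same times, and obtains no smaller payoff after the change. Taking the supremum over searches proves the lemma. ∎

*Proof of Lemma D.1.* Monotonicity is clear from the definition. Let $\lambda<a'<a^*$. With probability tending to one as $k\to\infty$, each of the $b$ subtrees below the root contains a vertex of depth $k$ with $S\ge a'k$. For some $k$, the expected number of such vertices therefore exceeds one.

Iterating gives a supercritical Galton–Watson process. So, with positive probability, some ray has $S(v_j)-\lambda j\to\infty$. Let $w$ be the vertex following the last minimum on this ray. Then $X_w-\lambda+\Xi_\lambda(w)>0$, where $\Xi_\lambda(w)$ is computed in the subtree below $w$. There are countably many possible $w$, so $s(\lambda)>0$. ∎

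*Proof of Lemma D.2.* Replace $X$ by $X-\lambda$, drop $\lambda$ from the notation, and let $|X|\le B$. Let $x_k$ be the value of $S$ at the parent of $v_k$.

Let $\Xi^\ell(v)$ be the maximum, over descending paths of $\ell$ edges from $v$, of the minimum of $S(\cdot)-S(v)$ along the path, including $v$. By König's lemma, $\Xi^\ell(v)\downarrow\Xi(v)$ and the supremum defining $\Xi(v)$ is attained. Put
$$D_k^\ell=(X_{v_k}+\Xi^\ell(v_k))^+,\qquad D_k=(X_{v_k}+\Xi(v_k))^+.$$
Just before query $k$, the vertex $v_k$ and all its descendants are unqueried. Given the past, $D_k$ therefore has mean $s$, and $D_k^\ell$ has a constant mean $s_\ell$, where $s_\ell\downarrow s$.

Let $k<j$. Unless $v_j$ lies within $\ell$ generations below $v_k$, the variables $D_k^\ell$ and $D_j^\ell$ depend on disjoint sets of labels. They are then conditionally independent given the first $j-1$ queries. For each $k$, at most $b^{\ell+1}$ indices $j$ are exceptional. Hence $\operatorname{Var}(\sum_{k\le t}D_k^\ell)=O(t)$ for fixed $\ell$. Since $\mathbb E|D_k^\ell-D_k|=s_\ell-s$, we obtain, in probability,
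$$t^{-1}\sum_{k\le t}D_k^\ell\to s_\ell,\qquad t^{-1}\sum_{k\le t}D_k\to s.\tag{10}$$

For an upper bound, let $M_t=\max_{k\le t}S(v_k)$ and take $z\in[0,M_t-(\ell+1)B)$. On the path to a maximizing vertex, consider the last vertex with value at most $z$. Its child on the path is some $v_k$ with $k\le t$. From $v_k$ the path continues for at least $\ell$ edges and stays above $z$. Thus $z\in[x_k,x_k+D_k^\ell)$. Comparing lengths,
$$M_t\le(\ell+1)B+\sum_{k\le t}D_k^\ell.\tag{11}$$

For a lower bound, suppose $D_k>0$. Some ray from $v_k$ stays at or above $x_k+D_k$, and at every later time its first unqueried vertex is exposed. The greedy rule then gives $x_j\ge x_k+D_k$ for all $j>k$. In the same way, $x_j\ge\Xi$ for all $j$, where $\Xi$ refers to the root. By induction,
$$S(v_t)\ge x_t-B\ge\Xi-B+\sum_{k<t}D_k.\tag{12}$$
The probability $\pi=\mathbb P(\Xi=-\infty)$ satisfies $\pi=\pi^b$, and $\pi<1$ because $s>0$. So $\Xi$ is finite almost surely. Combining (10)–(12) with $S(v_t)\le M_t$, and letting $\ell\to\infty$, completes the proof. ∎
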